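# Wireless Network Simplification: A Square Law for Layered Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source communicates with a destination across $L$ layers of full-duplex Gaussian relays, and only a fraction $p$ of the relays may be switched on. How much of the capacity survives? Tight answers were known for one layer, for one relay per layer, and for one small two-layer case.

We prove that any budget averaging at least two relays per layer retains a fraction $\Omega(p^2/\log^2 (L+1))$ of the approximate capacity, and that $p^2$ cannot be improved. Depth is therefore almost irrelevant, whereas the guarantee for routing decays as $1/L$. When the budget is imposed on each layer separately, we determine the exact exponent of the worst-case fraction for all polynomial scalings of depth and budget. The square law then lasts until the depth reaches the width, and is followed by plateaus at $p^4,p^6,\dots$.

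The guarantees hold within an additive gap, for all channel magnitudes and all phases outside a set of arbitrarily small measure. They hold for every choice of phases after a further loss of less than twice the maximum degree. The main step is a sparsification theorem for flows in layered graphs.

## I. Introduction

Physical layer cooperation among all the relays of a Gaussian network achieves its capacity to within an additive gap [1], [2]. Operating every relay is expensive, so it is natural to ask what can be achieved with a subset. This is the network simplification problem of Nazaroglu, Özgür and Fragouli [3]. They showed that in a network with a single layer, the best $k$ relays approximately retain a fraction $k/(k+1)$ of the capacity.

For several layers, Ezzeldin, Sengupta and Fragouli [4] settled the case of a single route. With $N$ relays in total, the best route retains a fraction of about $2/N$, and this is tight. In [5] they took up the selection of $K>1$ relays per layer, and solved it for two layers of three relays with $K=2$. The difficulty with larger subnetworks is that their cuts can run through all the layers.

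In this paper we treat general budgets and depths. Our first result is that a fraction $p$ of the relays retains a fraction $p^2$ of the capacity, up to a factor $O(\log^2 (L+1))$, and that $p^2$ is the correct order. Our second result gives the worst-case fraction in the per-layer problem of [5], up to a subpolynomial factor, for generic phases and for all networks of bounded degree. The two answers differ sharply in deep networks. A subnetwork can always be made narrow on average at little cost, but it may have to remain wide in a few layers.

### A. Related Work

Network simplification has also been studied for half-duplex networks with one layer [6], [7].

A product of two sampling rates appears in the antenna selection bound for one MIMO channel [4, Lemma 2]. It also appears in the theorem of Censor-Hillel et al. [8], where sampling the vertices of a highly connected undirected graph at rate $p$ preserves a fraction $\Omega(p^2)$ of its connectivity. Independent sampling fails in our problem, because a route survives with probability only $p^L$.

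Our passage from Gaussian networks to flows combines two known ideas: approximating cut values by weighted matchings [9], and modeling wireless networks by flows with constraints at the nodes [10]. We reweight flows by a Doob transform, round them by counting tight constraints as in Beck and Fiala [11], and use the partial coloring theorem of Lovett and Meka [12]. The new ingredient is a recursion over the layers in which the losses of successive roundings do not multiply.

### B. Paper Organization

Section II gives the model and Section III states the results. Section IV proves the theorem on flows, and Section V relates flows to Gaussian networks. Sections VI and VII prove the two guarantees and their tightness. Section VIII concludes. Two lemmas are proved in the Appendices.

## II. System Model and Preliminaries

Logarithms are in base 2, and $[a:b]$ denotes the integers from $a$ to $b$. The network has layers $\mathcal V_0=\{S\},\mathcal V_1,\dots,\mathcal V_L,\mathcal V_{L+1}=\{D\}$. Each relay layer has $n\ge2$ nodes, and $N=nL$. A node $v\in\mathcal V_{l+1}$ receives

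$$Y_v=\sum_{u\in\mathcal V_l}h_{uv}X_u+W_v,$$

where $\mathbb E|X_u|^2\le1$ and the noises $W_v\sim\mathcal{CN}(0,1)$ are independent. A *link* is a pair $e=(u,v)$ with $h_e\neq0$. We let $\Delta\ge1$ bound the in-degree and out-degree of the graph of relay-to-relay links.

For a set $\mathcal U$ of relays, a *cut* is a set $\Omega$ with $S\in\Omega\subseteq\mathcal U\cup\{S\}$. Let $\mathbf H_\Omega$ be the channel matrix from $\Omega$ to $(\mathcal U\cup\{D\})\setminus\Omega$. The approximate capacity of the subnetwork is

$$\overline{\mathsf C}(\mathcal U)=\min_\Omega\log\det(\mathbf I+\mathbf H_\Omega\mathbf H_\Omega^\dagger).$$

It differs from the capacity of the subnetwork by $O(|\mathcal U|)$ bits [1], [2]. For the full network we write $\overline{\mathsf C}$.

Fix $\delta\in(0,1)$ and put $G=5(N+2)\log(2(N+2)/\delta)$. Given the magnitudes $|h_e|$, we say that a nonempty set $\mathcal U$ **retains a fraction $q$** if both of the following hold.

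1. If the phases of the $h_e$ are drawn once, independently and uniformly, then with probability at least $1-\delta$,
$$\overline{\mathsf C}(\mathcal U)\ge q\,(\overline{\mathsf C}-G).\tag{1}$$
2. For every choice of phases,
$$\overline{\mathsf C}(\mathcal U)\ge \frac q\gamma\,(\overline{\mathsf C}-G),\qquad \gamma=\min\Big\{2\Delta-1,\ \max_l|\mathcal U\cap\mathcal V_l|\Big\}.\tag{2}$$

A *unit flow* $f$ assigns nonnegative values to the links, is conserved at every relay, and sends one unit from $S$ to $D$. The *load* $f(v)$ is the flow through $v$. A flow *uses* the nodes and links on which it is positive. Inequalities between flows hold link by link.

We use the following form of the Chernoff bound. If $X$ is a sum of independent indicators, or of independent hypergeometric variables [13], then

$$\Pr(X\ge t)\le2^{-t}\qquad\text{for }t\ge6\,\mathbb EX.\tag{3}$$

## III. Main Results

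The first theorem concerns a budget on the total number of relays.

**Theorem 1.** *Let $L<k\le N$. Every layered network has a set of at most $k$ relays that retains a fraction*

$$q=\left(\frac{k-L}{8N\lceil\log(L+1)\rceil}\right)^2 .$$

*Conversely, let $L\ge3$ and $p=k/N$. There are networks with $\Delta=2$ and arbitrarily large $\overline{\mathsf C}$ in which, for all phases, every set of at most $k$ relays satisfies*

$$\overline{\mathsf C}(\mathcal U)\le c\left(p^2+\frac{p\log(2/p)}{L}\right)\overline{\mathsf C},$$

*where $c$ is an absolute constant.*

**Remark 1.** At least $L$ relays are needed to connect $S$ to $D$. For $k\ge2L$ the guarantee is $\Omega(p^2/\log^2(L+1))$. Once $L\ge p^{-1}\log(2/p)$, the two bounds agree up to this logarithmic factor. For example, half of the relays retain a fraction $\Omega(1/\log^2(L+1))$ whenever $n\ge4$.

The second theorem concerns a budget of $K$ relays in every layer.

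**Theorem 2.** *Fix $0<\kappa<1$ and $\lambda>0$. Let $K=\lfloor n^\kappa\rfloor$, $L=\lfloor n^\lambda\rfloor$ and $n\to\infty$. Define*

$$\eta(\kappa,\lambda)=\max\{2j(1-\kappa),\ 1+\lambda-(j+1)\kappa\},\qquad j=\left\lfloor\frac{1+\lambda}{2-\kappa}\right\rfloor .$$

*Every layered network has a set with at most $K$ relays per layer that retains a fraction $n^{-\eta-o(1)}$.*

*Conversely, there are networks with $\Delta=2$ and arbitrarily large $\overline{\mathsf C}$ in which, for all phases, every such set satisfies $\overline{\mathsf C}(\mathcal U)\le n^{-\eta+o(1)}\,\overline{\mathsf C}$.*

**Remark 2.** The exponent is continuous in $\lambda$. With $p=K/n$, the first four regimes are as follows, up to factors $n^{o(1)}$.

| Depth | Worst-case fraction |
|---|---|
| $L\le 1/p$ | $p/L$ |
| $1/p\le L\le n$ | $p^2$ |
| $n\le L\le n/p^2$ | $p^2n/L$ |
| $n/p^2\le L\le n^2/p$ | $p^4$ |

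The exponent is exact for generic phases, and for all phases when $\Delta=n^{o(1)}$. With no restriction on phases or degrees, (2) places it between $\eta$ and $\eta+\kappa$. In every case it grows with $\lambda$ at the asymptotic rate $2(1-\kappa)/(2-\kappa)$.

**Remark 3.** No per-layer budget below $n$ gives a guarantee independent of depth, even when $K=n-1$. For odd $n\geq3$, we exhibit arbitrarily deep networks in which switching off just one relay in each layer leaves at most a fraction $5nL^{-2/(n-1)}$.

Both guarantees follow from a statement about ordinary flows.

**Theorem 3.** *Let $f$ be a unit flow.*

*(a) For every $\rho\ge1$ there is a unit flow $\varphi\le\rho^2f$ that uses at most $L+2N\lceil\log(L+1)\rceil/\rho$ relays.*

*(b) Let $K$ and $L$ be as in Theorem 2, fix any integer $j\ge0$, and suppose that $f$ uses $M$ links. There is a unit flow*

$$\varphi\le n^{o(1)}\left((n/K)^{2j}+M/K^{j+1}\right)f$$

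*that uses at most $K$ relays in every layer.*

## IV. A Simplification Result for Flows

In this section we prove Theorem 3, starting with two subsidiary results. Delete all nodes and links that $f$ does not use.

A *block* consists of a range of layers $[l_0:l_1]$, weights $a_v\ge0$ on $\mathcal V_{l_0}$, weights $b_v\ge0$ on $\mathcal V_{l_1}$, and multipliers $x_v\ge0$ on the interior layers. Extend the weights to the interior, and define a flow across the block, by

$$a_v=x_v\sum_u\frac{f_{uv}}{f(v)}a_u,\qquad b_v=x_v\sum_w\frac{f_{vw}}{f(v)}b_w,\qquad \varphi_{uv}=a_uf_{uv}b_v.\tag{4}$$

The *initial block* is $[0:L+1]$ with $a_S=b_D=1$ and $x\equiv1$. It has $a\equiv b\equiv1$ and $\varphi=f$.

**Lemma 1.** *Every block has the following properties.*

1. *The flow $\varphi$ is conserved at interior nodes. If $x_v=1$, then $\varphi(v)=a_vb_vf(v)$.*
2. *If $x_v=1$, then $a_v$ is an average of the values of $a$ on the preceding layer, and $b_v$ is an average of the values of $b$ on the following layer.*
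3. *Fix an interior layer $t$. The flow $\varphi$, the weights $a$ on layers $\ge t$, and the weights $b$ on layers $\le t$ are linear in $(x_z)_{z\in\mathcal V_t}$ with nonnegative coefficients. The other weights do not depend on these multipliers. The term of $\varphi$ containing $x_z$ is a flow of value $\varphi(z)$ across the block.*
4. *Cutting the block at interior layers, with the current $a$ and $b$ as boundary weights of the pieces, changes neither the weights nor $\varphi$.*

*Proof.* The inflow and outflow at $v$ both equal

$$\frac{x_v}{f(v)}\Big(\sum_ua_uf_{uv}\Big)\Big(\sum_wf_{vw}b_w\Big).$$

This gives 1. Properties 2 and 4, and the claims about weights in 3, follow directly from (4). On each link, one factor of $a_ub_v$ is linear in the multipliers of layer $t$ and the other does not depend on them. The term containing $x_z$ is the flow obtained by setting all other multipliers of that layer to zero. ∎

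Property 2 prevents losses from accumulating: a bound on the weights at the ends of a block holds throughout the block, however long it is.

For the second result, define

$$w_\tau(f)=\max_{l\in[1:L]}\sum_{v\in\mathcal V_l}\min\{1,f(v)/\tau\}.$$

If $w_\tau(f)\le K$, then in each layer at most $K$ nodes have load above $\tau$, and the others together carry at most $K\tau$.

**Lemma 2.** *There is a number $\Gamma=2^{O(\sqrt{\log(L+1)})}\log^2(2n)\geq 1$ with the following property. If $1\le K\le n$ and $w_\tau(f)\le K$, then some unit flow $\varphi\le\Gamma(n/K)^2f$ satisfies $w_{\tau/K}(\varphi)\le\Gamma K$.*

*Proof.* See Appendix A. ∎

### A. Proof of Theorem 3(a)

Let $J=\lceil\log(L+1)\rceil$, so that $2^J\le2L$. Extend $f$ along a path appended to $D$ until there are $2^J-1$ relay layers. Every unit flow uses all $2^J-1-L$ additional relays.

We construct random configurations for $i=0,\dots,J$, starting with the initial block. Configuration $i$ consists of $2^i$ consecutive blocks of equal length and has three properties:

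- All interior multipliers equal 1, and all weights are at most $\rho$.
- The block flows together form a unit flow.
- At every interior node, $\mathbb Ea_v=\mathbb Eb_v=1$.

Let $s_i$ be the number of relays used on the boundary layers, so that $s_0=0$.

To obtain the next configuration, take the middle layer of every block. For each of its nodes with $a_v+b_v>0$, regard $x_v$ as a variable subject to

$$0\le x_v\le\frac{\rho}{\max\{a_v,b_v\}},\tag{5}$$

where $a_v,b_v$ are the current weights. The other middle nodes carry no flow. Require conservation at the $s_i$ used boundary relays, and require the outflow of $S$ to be one. By Lemma 1, these are $s_i+1$ linear equations. An unused boundary relay remains unused, because its inflow and outflow have nonnegative coefficients and vanish at $x\equiv1$.

The constraints, taken jointly over all blocks, define a polytope containing the all-ones vector. Choose a random vertex whose mean is this vector, and cut each block at its middle layer. The new boundary weights are at most $\rho$ by (5), and the interior weights are at most $\rho$ by averaging. Linearity preserves their expectations. Thus the three properties continue to hold.

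At a vertex, at most $s_i+1$ variables lie strictly between their bounds. By Markov's inequality, $x_v$ attains its upper bound with conditional probability at most $(a_v+b_v)/\rho$. There are at most $2^in$ middle nodes, so

$$\mathbb E[s_{i+1}+1]\le2\,\mathbb E[s_i+1]+2^{i+1}n/\rho .$$

Hence $\mathbb E[s_J+1]\le2^J(1+Jn/\rho)$.

In configuration $J$ every layer is a boundary. After the appended path is removed, some outcome uses at most $L+2^JJn/\rho\le L+2JN/\rho$ relays. Every outcome satisfies $\varphi_{uv}=a_uf_{uv}b_v\le\rho^2f_{uv}$. ∎

### B. Proof of Theorem 3(b)

Decompose $f$ into routes, and discard those containing a link with $f_e<1/(2M)$. Their total weight is less than $1/2$. After normalization we have a unit flow $f'\le2f$ that uses only links with $f_e\ge1/(2M)$.

Here $\Gamma=n^{o(1)}$. Put

$$K_i=K\Gamma^{i-j}/13,\qquad \tau_0=1/K_0,\qquad \tau_{i+1}=\tau_i/K_i .$$

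For large $n$ we have $1\le K_i\le n$ for $i\in[0:j]$. The loads in a layer sum to one, so $w_{\tau_0}(f')\le K_0$. Applying Lemma 2 $j$ times gives a unit flow $\psi$ with

$$\psi\le\Gamma^j(n/K_0)^{2j}f',\qquad w_{\tau_j}(\psi)\le K_j,\qquad \tau_j\le K_0^{-(j+1)}.$$

Draw $T=\lceil1/\tau_j\rceil$ independent routes from a route decomposition of $\psi$, and let $\varphi$ be their average.

In a given layer, at most $K_j$ nodes have $\psi(v)>\tau_j$. The expected number of sampled routes through the other nodes is at most $T\tau_jK_j\le2K_j$. By (3), $\varphi$ uses at most $13K_j=K$ nodes of this layer, except with probability $2^{-12K_j}$.

Also by (3), a given link lies on at most $6T\psi_e+\log(4M)$ sampled routes, except with probability $1/(4M)$.

Since $L2^{-12K_j}+1/4<1$ for large $n$, some sample satisfies all these bounds. On every link it uses,

$$\varphi_e\le6\psi_e+\tau_j\log(4M)\le6\psi_e+2M\tau_j\log(4M)\,f_e .$$

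Finally, $K_0=Kn^{-o(1)}$ and $\log M=O(\log n)$, which gives the claim. ∎

## V. From Flows to Gaussian Networks

The next lemma turns Theorem 3 into capacity guarantees.

**Lemma 3.** *Fix the channel magnitudes. Either $\overline{\mathsf C}\le G$ for all phases, or there is a unit flow $f$, using $O(N\log N)$ links, with the following property. For every unit flow $\varphi\le Qf$, the relays used by $\varphi$ retain a fraction $1/(16Q)$.*

*Proof.* See Appendix B. ∎

In the first case (1) and (2) are trivial, so we disregard it.

All our tight examples are *two-tree networks*. Such a network consists of an out-tree rooted at $S$, a disjoint in-tree rooted at $D$, and $F$ node-disjoint *weak links* from the first tree to the second. Any remaining relays are isolated. Weak links have $\log(1+|h_e|^2)=R$ and tree links have $\log(1+|h_e|^2)=FR$, where $R>0$ is arbitrary. There are exactly $F$ routes, one through each weak link.

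**Lemma 4.** *In a two-tree network, $\overline{\mathsf C}=FR$ for all phases. If $\mathcal U$ contains all the relays of exactly $F'$ routes, then $\overline{\mathsf C}(\mathcal U)\le F'R$.*

*Proof.* A cut crossed by a tree link has value at least $FR$. The other cuts separate the two trees and are crossed by exactly the weak links. Since these are node-disjoint, the value is $FR$.

For the subnetwork, put a node of the out-tree in $\Omega$ if its path from $S$ survives. Put a node of the in-tree in $\Omega$ if its path to $D$ does not survive. Only the weak links of the $F'$ surviving routes cross this cut. ∎

**Lemma 5.** *For integers $1\le s\le m$ and $d\ge1$, there are $d$ perfect matchings between two sets of size $m$ such that any $s$ left vertices and $s$ right vertices span at most*

$$t=6s^2d/m+3s\log(4m/s)$$

*edges, counted with multiplicity.*

*Proof.* Choose the matchings independently and uniformly. For a fixed pair of sets, the count is a sum of independent hypergeometric variables with total mean $s^2d/m$. There are at most $(4m/s)^{2s}<2^t$ pairs. Apply (3) and a union bound. ∎

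## VI. Theorem 1: A Guarantee for $k$ Relays in Total

### A. Tight Examples

Let $m=\lfloor n/2\rfloor$ and $d=\lfloor L/3\rfloor$. Take $2m$ disjoint paths through all the relay layers, which we call *rails*. Connect $S$ to the first nodes of $m$ *source rails*. Connect the last nodes of the other $m$ *sink rails* to $D$. For each $l\in[d:2d-1]$, join the source rails at layer $l$ to the sink rails at layer $l+1$ by a perfect matching of weak links. This is a two-tree network with $F=md$ and $\Delta=2$.

Let $\beta=k/(md)$, so that $p\le\beta\le15p$. If $\beta\ge1$, the claimed bound is trivial for $c\geq 225$. Otherwise, choose the matchings by Lemma 5 with $s=\lfloor k/d\rfloor$.

Each route uses at least $d$ relays of one source rail and at least $d$ relays of one sink rail. The routes within a set of $k$ relays therefore meet at most $s$ rails of each kind. Since $x\log(4/x)$ is increasing on $(0,1]$, Lemmas 4 and 5 give

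$$\frac{\overline{\mathsf C}(\mathcal U)}{\overline{\mathsf C}}\le6\beta^2+\frac{3\beta\log(4/\beta)}{d}=O\left(p^2+\frac{p\log(2/p)}{L}\right).$$

### B. Proof of Lower Bound in Theorem 1

Take $f$ from Lemma 3 and apply Theorem 3(a) with $\rho=2N\lceil\log(L+1)\rceil/(k-L)$. The resulting flow uses at most $k$ relays. These retain a fraction $1/(16\rho^2)=q$. ∎

## VII. Theorem 2: A Guarantee for $K$ Relays per Layer

### A. Tight Examples

A *gadget* is a layered two-tree graph whose roots are called its entry and exit. Its width is its largest layer size, and its length is the number of hops from entry to exit. The gadget $\mathcal G_0$ is one weak link.

Let $\mathcal G$ have $F$ routes, width $W$ and length $\ell$. Let $m$ be a power of two, let $g$ divide $m$, and take $d$ perfect matchings between two sets of size $m$. We build a new gadget with parameters $(m,d,g)$ as follows.

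1. A binary out-tree joins the entry to the first nodes of $m$ source rails. A binary in-tree joins the last nodes of $m$ sink rails to the exit. All rails span the same layers.
2. For each matching edge, add a separate copy of $\mathcal G$. One tree link joins the corresponding source rail to its entry, and another joins its exit to the corresponding sink rail.
3. Arrange the copies along the rails in successive batches of $\ell+2$ hops. Each batch contains $g$ copies from one matching.

The in-degrees and out-degrees remain at most two, and

$$F^{\rm new}=mdF,\qquad W^{\rm new}\le2m+gW,\qquad \ell^{\rm new}=2\log m+\frac{md}{g}(\ell+2).\tag{6}$$

Fix $\lambda'\in(0,\lambda)$ and let $j=\lfloor(1+\lambda')/(2-\kappa)\rfloor$. Let $m$ be the largest power of two not exceeding $n/(3j+3)$. Choose powers of two

$$d=\Theta(n/K),\qquad \omega=\Theta\big(n^{1+\lambda'-j(2-\kappa)}\big).$$

By the choice of $j$, we may take $1\le\omega=O(n^2/K)$.

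Build $\mathcal G_1$ from $\mathcal G_0$ with parameters $(m_1,\omega/m_1,m_1)$, where $m_1=\min\{m,\omega\}$. For $i\in[2:j+1]$, build $\mathcal G_i$ from $\mathcal G_{i-1}$ with parameters $(m,d,\max\{1,m/F_{i-1}\})$. Whenever there is more than one matching, choose the matchings by Lemma 5 with $s=K$. Induction in (6) gives

$$F_i=\omega(md)^{i-1},\qquad W_i\le3i\min\{m,F_i\},\qquad \ell_i=O\big(\max\{1,F_i/m\}\log n\big).$$

Thus $\mathcal G_{j+1}$ has width at most $n$ and length $O(n^{\lambda'}\log n)$, which is below $L$ for large $n$. Add a path of tree links and isolated relays to obtain the required dimensions.

Suppose that $\mathcal U$ has at most $K$ relays per layer. In any copy of any $\mathcal G_i$, the surviving routes meet at most $K$ source rails, because the first nodes of these rails share a layer. Likewise, they meet at most $K$ sink rails. They therefore enter at most $O(K\log n)$ copies of $\mathcal G_{i-1}$. The number of surviving routes is at most

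$$O(K\log n)^j\min\{\omega,O(K\log n)\}.$$

By Lemma 4,

$$\frac{\overline{\mathsf C}(\mathcal U)}{\overline{\mathsf C}}\le n^{o(1)}\left(\frac Kn\right)^{2j}\min\left\{1,\frac K\omega\right\}=n^{-\eta(\kappa,\lambda')+o(1)}.$$

Letting $\lambda'\uparrow\lambda$ proves the converse.

To verify Remark 3, instead apply the construction $j$ times to $\mathcal G_0$ with parameters $(1,d,1)$, where $d\ge2$. The result has $d^j$ routes, width $n=2j+1$, and $L\le5d^j$.

We claim that a set with at most $2i$ nodes in each layer of $\mathcal G_i$ contains at most $2id^{i-1}$ of its routes. This is clear for $i=0$. For $i\ge1$, the first and last copies of $\mathcal G_{i-1}$ used by surviving routes contribute at most $2d^{i-1}$ routes. Both rails must be kept alongside every copy between them, so the induction hypothesis applies to those copies. The total is at most $2d^{i-1}+2(i-1)d^{i-1}$, as claimed. The surviving fraction is therefore at most $2j/d\le5nL^{-2/(n-1)}$.

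### B. Proof of Lower Bound in Theorem 2

Take $f$ from Lemma 3, so that $M\le n^{1+\lambda+o(1)}$. Apply Theorem 3(b) with the value of $j$ in Theorem 2. It gives a flow $\varphi\le Qf$ using at most $K$ relays per layer, where

$$Q\le n^{o(1)}\left(n^{2j(1-\kappa)}+n^{1+\lambda-(j+1)\kappa}\right)=n^{\eta+o(1)}.$$

Lemma 3 completes the proof. ∎

## VIII. Conclusion

We have shown that a fraction $p$ of the relays of a layered network retains a fraction $p^2$ of its approximate capacity, up to a factor polylogarithmic in the depth. We have also found the exact exponent when every layer must meet the budget. Both proofs write a reweighted flow as a product of a forward weight, the original flow and a backward weight. Each weight costs a factor of about $1/p$, which explains the square.

We have not determined whether the logarithmic factor in Theorem 1 is necessary, whether $\gamma$ can be removed for exceptional phases, or whether a square law holds without the layered structure.

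## Appendix A: Proof of Lemma 2

We use the following form of the partial coloring theorem.

**Property 1** ([12, Theorem 4]). *Let $g_1,\dots,g_r\in\mathbb R^Z$, and let $\theta_1,\dots,\theta_r\ge0$ satisfy $\sum_i\exp(-\theta_i^2/16)\le|Z|/16$. There is $\xi\in[-1,1]^Z$ such that $|\langle g_i,\xi\rangle|\le\theta_i\|g_i\|_2$ for all $i$, and at least $|Z|/4$ coordinates of $\xi$ equal $-1$.*

The cited theorem, started at the origin, puts half of the coordinates arbitrarily close to $\pm1$. Compactness and a possible change of sign give the form above.

Set

$$\rho=n/K,\qquad \sigma=\tau/K,\qquad J=\big\lceil\sqrt{\log(L+1)}\big\rceil,\qquad B=2^J,$$

$$\theta=4\sqrt{\ln L},\qquad T=3JB\log(2n),\qquad \Phi=K(2+\theta T)^2 .$$

### A. The Construction

Starting from the initial block, we proceed in $J$ generations. In each block with $\ell\ge2$ hops, choose fewer than $B$ interior layers that divide it into pieces of at most $\lceil\ell/B\rceil$ hops. Call these layers *separators*. Treat them from left to right as described below, and then cut the block at all of them. Since $B^J\ge L+1$, every relay layer is treated exactly once.

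The multipliers of an untreated layer equal 1. During the construction, some flow is removed from the blocks and *stored*. We write $\varphi$ for the flow (4) that remains. Remaining and stored flow together will always form a unit flow.

For an untreated layer $l$, define

$$\Phi_l=\sum_{v\in\mathcal V_l}\left(\min\left\{\frac{a_v+b_v}{\rho},\frac{\varphi(v)}{\sigma}\right\}+\min\left\{1,\frac{\varphi(v)}\tau\right\}\right).$$

Initially $\Phi_l\le2n/\rho+K=3K$. We maintain three invariants.

- **(I1)** All weights are at most $2\rho$.
- **(I2)** Every untreated layer satisfies $\Phi_l\le\Phi$.
- **(I3)** After generation $i$, each treated layer has at most $A_i$ nonzero multipliers, where $A_0=1$ and $A_{i+1}=32A_i+49B\Phi$.

Consider a separator $t$ in generation $i+1$.

**Step 1: storing flow.** Set $x_v=0$ for every $v\in\mathcal V_t$ with $\varphi(v)/\sigma<(a_v+b_v)/\rho$. By Lemma 1, this removes a flow across the block, which we store. Its value is at most $\sigma\Phi$ by (I2), and it is bounded by $4\rho^2f$ by (I1). No weight, load or $\Phi_l$ increases. Afterwards,

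$$\sum_{v\in\mathcal V_t}\frac{a_v+b_v}{\rho}+\sum_{v\in\mathcal V_t}\min\left\{1,\frac{\varphi(v)}\tau\right\}\le\Phi.\tag{7}$$

**Step 2: moves.** Let

$$Z=\{z\in\mathcal V_t:\ x_z>0,\ a_z\le\rho,\ b_z\le\rho,\ \varphi(z)\le\tau\}.$$

While $|Z|\ge32A_i+48B\Phi$, we make a *move*: replace $x_z$ by $(1+\xi_z)x_z$ for $z\in Z$, where $\xi\in[-1,1]^Z$, and then recompute $Z$. We require each move to preserve:

1. the load, within the block, of each node on its two boundary layers;
2. the sum $\sum_v(a_v+b_v)$ on $t$ and on each earlier separator of the block;
3. each weight $b_v>\rho$ on an earlier separator of the block.

These are homogeneous linear equations in $\xi$. At most $2A_i$ equations of the first kind are nontrivial, and there are fewer than $B$ of the second kind. Each earlier separator satisfies $\sum_v(a_v+b_v)\le\rho\Phi$, by (7) and condition 2. Hence there are at most $B\Phi$ equations of the third kind.

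We also need to control $\Phi_l$. Suppose that $l>t$ is an untreated layer of the block. A move fixes $b_v$ for $v\in\mathcal V_l$, and $\varphi(v)=a_vb_vf(v)$. The contribution of $v$ to $\Phi_l$ is thus a concave nondecreasing function $\chi_v(a_v)$ with $\chi_v(0)=0$. Its right derivative satisfies

$$a_v\chi_v'(a_v)\le\chi_v(a_v),\qquad 0\le\chi_v'(a_v)\le2b_vf(v)/\sigma .$$

Let $a_v^z$ be the term of $a_v$ containing $x_z$, and put $g_l(z)=\sum_{v\in\mathcal V_l}\chi_v'(a_v)a_v^z$. By concavity, the move increases $\Phi_l$ by at most $\langle g_l,\xi\rangle$. By Lemma 1,

$$\sum_{z\in Z}g_l(z)\le\Phi_l,\qquad 0\le g_l(z)\le\frac2\sigma\sum_va_v^zb_vf(v)=\frac{2\varphi(z)}\sigma\le2K .$$

Therefore $\|g_l\|_2\le\sqrt{2K\Phi_l}$. For an untreated layer $l<t$ of the block, exchange the roles of $a$ and $b$.

Apply Property 1 with threshold zero for the equations and threshold $\theta$ for the vectors $g_l$. Its hypothesis holds because

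$$2A_i+B+B\Phi+L\exp(-\theta^2/16)\le2A_i+3B\Phi\le|Z|/16 .$$

We use the resulting $\xi$ for the move.

### B. Verification of the Invariants

For (I1), a move at most doubles any weight. On layer $t$ it changes only weights that were at most $\rho$. On earlier separators it fixes $a$, and it fixes every $b_v>\rho$. The boundary weights do not change. The bound on all other layers follows by averaging.

For (I2), a move does not change the weights or load of a node in $\mathcal V_t\setminus Z$, and it removes at least a quarter of $Z$. There are thus at most $3\log(2n)$ moves per separator. An untreated layer is affected by at most $T$ moves over all generations. Each gives

$$\Phi_l^{\rm new}\le\Phi_l+\theta\sqrt{2K\Phi_l}\le\big(\sqrt{\Phi_l}+\theta\sqrt K\big)^2 .$$

Hence $\sqrt{\Phi_l}\le\sqrt{3K}+T\theta\sqrt K\le\sqrt\Phi$ throughout.

For (I3), we check that (7) persists while $t$ is treated. Its first sum is fixed by condition 2. Condition 1 fixes the value of the block flow, and therefore fixes $\sum_{z\in Z}\varphi(z)$. A node of $Z$ contributes exactly its load divided by $\tau$ to the second sum before the move, and at most its new load divided by $\tau$ afterwards. So the second sum cannot increase.

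Each node outside $Z$ with $x_v>0$ contributes at least one to (7). At termination, the number of nonzero multipliers is therefore at most $|Z|+\Phi\le A_{i+1}$.

### C. The Resulting Flow

Let $\varphi^*$ be the sum of the final flow and all stored flows. Both steps preserve the combined loads on block boundaries and conservation inside blocks. Thus $\varphi^*$ is a unit flow.

Each link lies in at most $JB$ stored flows, so $\varphi^*\le4(JB+1)\rho^2f$.

In each layer, at most $A_J$ nodes have nonzero multipliers. The remaining nodes carry only flow stored from blocks having this layer in their interior. Their total load is at most $JB\sigma\Phi$. Consequently,

$$w_\sigma(\varphi^*)\le A_J+JB\Phi\le32^J(1+2B\Phi)+JB\Phi=2^{O(J)}K\log^2(2n).$$

This proves the lemma. ∎

## Appendix B: Proof of Lemma 3

Let $G_0=4\log(4(N+2)^2/\delta)$, and give each link the weight

$$r_e=\max\{0,\log|h_e|^2-G_0\}.$$

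For a cut $\Omega$ of a subnetwork $\mathcal U$, let $\mu(\Omega,\mathcal U)$ be the largest weight of a matching of crossing links. Put $\mu(\mathcal U)=\min_\Omega\mu(\Omega,\mathcal U)$, and write $\mu$ for the value of the full network.

### A. Cut Values and Matchings

By the Cauchy–Binet formula, $\det(\mathbf I+\mathbf H_\Omega\mathbf H_\Omega^\dagger)$ is the sum of the squared moduli of all square minors of $\mathbf H_\Omega$, including the empty minor. It is therefore at most

$$\Big(\sum_{\mathcal M}\prod_{e\in\mathcal M}|h_e|\Big)^2,$$

where $\mathcal M$ ranges over the matchings crossing the cut. There are at most $(N+2)^{(N+2)/2}$ of these, each with at most $(N+2)/2$ links. Hence, for all phases,

$$\overline{\mathsf C}\le\mu+(N+2)\big(\log(N+2)+G_0/2\big)\le\mu+G.\tag{8}$$

In the other direction, a cut crossed by $\mathcal M$ has value at least $\log|\det\mathbf H_{\mathcal M}|^2$. Here $\mathbf H_{\mathcal M}$ is the channel matrix from the tails of $\mathcal M$ to its heads.

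*Random phases.* For a uniform angle $\alpha$ and any $z\in\mathbb C$,

$$\mathbb E|\exp(\mathrm i\alpha)+z|^{-1/2}\le\mathbb E|\sin\alpha|^{-1/2}\le2 .$$

For $e\in\mathcal M$, the determinant of $\mathbf H_{\mathcal M}$ is $\pm h_e\det\mathbf H_{\mathcal M\setminus e}$ plus a term independent of $h_e$. Induction on $t=|\mathcal M|$ gives

$$\mathbb E|\det\mathbf H_{\mathcal M}|^{-1/2}\le2^t\prod_{e\in\mathcal M}|h_e|^{-1/2}.$$

By Markov's inequality,

$$\Pr\Big(|\det\mathbf H_{\mathcal M}|^2<2^{-G_0t}\prod_{e\in\mathcal M}|h_e|^2\Big)\le\left(\frac{\delta}{2(N+2)^2}\right)^t .$$

The network has at most $(N+2)^{2t}$ matchings of size $t$. With probability at least $1-\sum_{t\ge1}(\delta/2)^t\ge1-\delta$, none of these events occurs. Taking optimal matchings with only positive weights, we then have

$$\overline{\mathsf C}(\mathcal U)\ge\mu(\mathcal U)\quad\text{for every }\mathcal U.\tag{9}$$

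*Arbitrary phases.* Say that two links of a matching conflict if the tail of one has a link to the head of the other. Conflicting links lie in the same relay-to-relay hop. A link conflicts with at most $2(\Delta-1)$ others, and with fewer than $\max_l|\mathcal U\cap\mathcal V_l|$ others. The matching can therefore be split into $\gamma$ classes without conflicts. Each class has a diagonal channel matrix. Choosing the heaviest class gives

$$\overline{\mathsf C}(\mathcal U)\ge\mu(\mathcal U)/\gamma.\tag{10}$$

### B. Matchings and Flows

If $\mu=0$, then (8) gives the first alternative of the lemma. Assume $\mu>0$, and let $c_i=2^{-i}\mu$ for $i\in[0:I]$, where $I=\lceil\log(2N)\rceil$. Discard the links with $r_e<c_I$. Assign every other link $e$ to the class with the largest $c_i\le r_e$, and call this value $c(e)$.

The discarded links of any matching weigh at most $\mu/2$, and every other link has $c(e)\ge\min\{\mu,r_e/2\}$. Thus every cut of the full network is crossed by a matching with $\sum_e c(e)\ge\mu/4$.

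Build an auxiliary graph as follows. Give each node an input port and an output port for every class $i$, each joined to the node by an arc of capacity $c_i$. Represent a link $(u,v)$ of class $i$ by an arc of infinite capacity from output port $i$ of $u$ to input port $i$ of $v$.

A cut of the auxiliary graph induces a cut of the network. The links of a matching crossing the latter give arc-disjoint paths, of capacities $c(e)$, across the former. By the max-flow min-cut theorem, there is a flow $g$ of value $|g|\ge\mu/4$.

If the used arcs between ports contain an undirected cycle, alternately increase and decrease their flows until one vanishes. This preserves the flow through every port. We may therefore assume that these arcs form a forest. Viewed on the original links, $g$ then uses at most $2(N+2)(I+1)=O(N\log N)$ links. Set $f=g/|g|$.

Now let $\varphi\le Qf$ be a unit flow using the relay set $\mathcal U$. Let $E$ be the set of undiscarded links crossing a cut $\Omega$ of $\mathcal U$. Choose a matching $\mathcal M\subseteq E$ greedily, in decreasing order of $c(e)$.

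Every link of $E$ shares its tail or head with a chosen link whose class value is at least as large. The links of class value at most $c$ that leave one node carry at most $2c$ under $g$, and the same holds for those entering one node. Hence

$$1\le\sum_{e\in E}\varphi_e\le\frac{Q}{|g|}\sum_{e\in E}g_e\le\frac{4Q}{|g|}\sum_{e\in\mathcal M}c(e)\le\frac{16Q}{\mu}\,\mu(\Omega,\mathcal U).$$

So $\mu(\mathcal U)\ge\mu/(16Q)$. Together with (8), (9) and (10), this gives (1) and (2) with $q=1/(16Q)$. ∎

## References

[1] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, no. 4, 2011.

[2] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, no. 5, 2011.

[3] C. Nazaroglu, A. Özgür, and C. Fragouli, "Wireless network simplification: The Gaussian N-relay diamond network," arXiv:1103.2046.

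[4] Y. H. Ezzeldin, A. Sengupta, and C. Fragouli, "Wireless network simplification: The performance of routing," arXiv:1711.01007.

[5] Y. H. Ezzeldin, A. Sengupta, and C. Fragouli, "Wireless network simplification: Beyond diamond networks," arXiv:1601.05776.

[6] M. Cardone, Y. H. Ezzeldin, C. Fragouli, and D. Tuninetti, "Network simplification in half-duplex: Building on submodularity," arXiv:1607.01441.

[7] S. Jain, S. Mohajer, and M. Cardone, "Best relay selection in Gaussian half-duplex diamond networks," arXiv:2001.02851.

[8] K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler, and F. Kuhn, "Tight bounds on vertex connectivity under sampling," *ACM Trans. Algorithms*, vol. 13, no. 2, 2017.

[9] M. Cardone, D. Tuninetti, R. Knopp, and U. Salim, "Gaussian half-duplex relay networks: Improved constant gap and connections with the assignment problem," arXiv:1304.5790.

[10] S. Kannan and P. Viswanath, "Capacity of multiple unicast in wireless networks: A polymatroidal approach," arXiv:1111.4768.

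[11] J. Beck and T. Fiala, "'Integer-making' theorems," *Discrete Appl. Math.*, vol. 3, no. 1, 1981.

[12] S. Lovett and R. Meka, "Constructive discrepancy minimization by walking on the edges," arXiv:1203.5747.

[13] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, 1963.
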